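\documentclass[12pt,twoside,a4paper]{article}
\usepackage{amssymb,amsfonts,amsmath}
\newtheorem{twr}{Theorem}
\newtheorem{lem}{Lemma}
\def\er{\mathbb{R}}
\def\zet{\mathbb{Z}}
\title{\large{A SHORT PROOF OF THE EXISTENCE OF COLUMNS IN CUBE TILINGS OF $\er^n$ FOR $n\le 6$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short, self-contained proof is given of the theorem of \L ysakowska and Przes\l awski: for $n\le 6$, if the cubes $[0,1)^n+t$, $t\in T$, tile $\er^n$, then $T\supseteq s+\zet e_i$ for some $s\in\er^n$ and some standard basis vector $e_i$.
\end{abstract}

\section{Introduction}
\noindent
In 1930, Keller \cite{K1} proposed dropping the lattice hypothesis from Minkowski's conjecture on cube tilings. His problem has two versions. One asks whether a tiling of $\er^n$ by translates of the unit cube must contain two cubes with a common facet; the other asks for a whole column. Perron \cite{P} answered the first question affirmatively for $n\le 6$ in 1940. Both answers are negative for $n\ge 10$, by Lagarias and Shor \cite{LS}, and even for $n\ge 8$, by Mackey \cite{Ma}. Kisielewicz \cite{Ki} gave another proof of Perron's theorem, which depends on a computer calculation, and in 2020 Brakensiek, Heule, Mackey and Narv\'aez \cite{BHMN} extended that theorem to $n=7$, also by computer. These positive results do not yield columns. The existence of columns for $n\le 6$ was established in 2008 by \L ysakowska and Przes\l awski \cite{LP}, who adapted Perron's method. They treat the dimensions $2,\ldots,6$ one at a time, with a long case analysis in the last two. A different proof for $n\le 4$ is due to \L ysakowska \cite{L}.

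In this note we prove the theorem of \cite{LP} by a single argument for all $n\le 6$. Several ideas are taken from Perron's method as it is presented in \cite{LP}: lifting a column from a hyperplane section, choosing a vector that differs from a given one in as many coordinates as possible, and playing a cyclic configuration in three coordinates against its copies in the other three. Our Theorem \ref{frames} restates Keller's theorem and one implication of the coding theorem \cite[Theorems 1 and 2]{LP}, with a shorter joint proof. The products of transversals used there are analogous to the equicomplementary boxes of Kisielewicz and Przes\l awski \cite{KP}.

The simplification has three sources. First, the infinite lists of vectors in \cite{LP} are replaced by an oriented graph on the $n$ coordinates, whose sinks give columns. (Graphs of a similar kind are attached to unique sink orientations in \cite{GGL}.) Second, two lemmas valid in every dimension, Lemmas \ref{triangle} and \ref{pin}, together with a count of arcs on four vertices, take the place of the case analysis. Third, the long argument of \cite[Lemma 1]{LP} is replaced by the inspection of one graph on six vertices. No outside result and no computer calculation is used.

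\section{The existence of columns}
\noindent
Let $[n]=\{1,\ldots,n\}$. Throughout, $T\subset\er^n$ \textit{determines a cube tiling}, which means that the cubes $[0,1)^n+t$, $t\in T$, partition $\er^n$. Identifying cubes with their translation vectors, we call any set $s+\zet e_i$ a \textit{column}.

For real numbers $a,b$ we write $a\equiv b$, and call them \textit{congruent}, if $a-b\in\zet$. We write $a\perp b$ if $a-b\in\zet\setminus\{0\}$. Vectors $x,y\in\er^n$ are \textit{separated at} $i$ if $x_i\perp y_i$, and \textit{compatible} if they are not separated at any $i$.

A \textit{transversal} is a subset of $\er$ that meets each coset of $\zet$ exactly once. Thus two members of a transversal are equal or incongruent, and any finite set of pairwise incongruent numbers extends to a transversal. A \textit{frame} is a product $A=A_1\times\cdots\times A_n$ of transversals. Two vectors are compatible if and only if some frame contains both. For a frame $A$ and $i\in[n]$, put
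$$
L_i(A)=\{t\in T\colon t_j\in A_j \text{ for all } j\ne i\}.
$$

\begin{twr}\label{frames}
{\rm (i)} Every frame contains exactly one element of $T$. In particular, compatible elements of $T$ are equal.

{\rm (ii)} For every frame $A$ and $i\in[n]$, the map $t\mapsto t_i$ is a bijection of $L_i(A)$ onto a coset of $\zet$.
\end{twr}

\noindent
{\bf Proof}.
Fix $i$ and the factors $A_j$, $j\neq i$. Suppose that $|T\cap A|=1$ whenever $A_i$ is an interval $(a-1,a]$. Then $t\mapsto t_i$ is injective on $L_i(A)$, and its image meets every such interval exactly once. Consecutive points of the image are therefore at distance $1$, so the image is a coset of $\zet$. It follows that $|T\cap A|=1$ for every transversal $A_i$.

The definition of a tiling says that $|T\cap A|=1$ when all the factors are intervals of the form $(a-1,a]$. By the first paragraph, we may allow arbitrary transversals in one coordinate after another. This proves (i). The same paragraph now gives (ii).
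\hfill$\square$

\medskip
Let $A$ be a frame and let $s$ be the element of $T\cap A$. We define a directed graph $D(A)$ with vertex set $[n]$. For $i\ne j$, it has the arc $i\to j$ if $r_j\ne s_j$ for some $r\in L_i(A)$. Such an $r$ is a \textit{witness} of the arc. It satisfies $r_i\perp s_i$, by Theorem \ref{frames}(ii), and $r_j\not\equiv s_j$, since both numbers lie in $A_j$. A \textit{sink} is a vertex that no arc leaves.

\begin{lem}\label{graph}
The graph $D(A)$ never has both arcs $i\to j$ and $j\to i$. If $i$ is a sink, then $L_i(A)$ is a column.
\end{lem}

\noindent
{\bf Proof}.
Witnesses of $i\to j$ and $j\to i$ would be incongruent to each other at $i$ and at $j$, while at any other index $h$ both would have coordinates in $A_h$. They would be distinct compatible elements of $T$. The second assertion follows from Theorem \ref{frames}(ii).
\hfill$\square$

\medskip
For $x\in\er^n\setminus T$, let $F(x)$ be the set of elements of $T$ compatible with $x$. It is non-empty by Theorem \ref{frames}(i). Put
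$$
\Delta(x,s)=\{i\in[n]\colon s_i\neq x_i\},\qquad N(x)=\bigcup_{s\in F(x)}\Delta(x,s).
$$
If $s\in F(x)$, then $\Delta(x,s)\neq\emptyset$, and $s_i\not\equiv x_i$ for all $i\in\Delta(x,s)$. We call $s\in F(x)$ \textit{farthest} if it maximizes $|\Delta(x,s)|$ over $F(x)$.

We shall see that $|N(x)|\ge 3$ in the absence of columns. The plan is to find a vector for which equality holds, and then to derive a contradiction from it.

\begin{lem}\label{far}
Suppose that $T$ contains no column. Let $x\notin T$, let $s\in F(x)$ be farthest, and let $A$ be a frame containing $x$ and $s$. Put $\Delta=\Delta(x,s)$. Then for each $i\in\Delta$ we have $L_i(A)\subseteq F(x)$, and $D(A)$ has an arc from $i$ to another vertex of $\Delta$. Consequently,
$$
|N(x)|\ge|\Delta|\ge 3,
$$
and if $|\Delta|=3$, then $D(A)$ induces a directed $3$-cycle on $\Delta$.
\end{lem}

\noindent
{\bf Proof}.
If $r\in L_i(A)$, then $r_i\equiv s_i\not\equiv x_i$, and $r_j,x_j\in A_j$ for $j\ne i$. Hence $r\in F(x)$. Suppose that no arc leads from $i$ into $\Delta$. Then every $r\in L_i(A)$ satisfies $\Delta(x,r)\supseteq\Delta$, with equality because $s$ is farthest. So $r$ agrees with $x$, and thus with $s$, outside $\Delta$. This makes $i$ a sink, contrary to Lemma \ref{graph}. The remaining assertions follow because $D(A)$ has no pair of opposite arcs.
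\hfill$\square$

\medskip
As in \cite{P,LP}, we display vectors as rows of their coordinates. In all the arrays below,
$$
a_i'\perp a_i \quad\text{and}\quad b_i\not\equiv a_i \qquad (i=1,2,3),
$$
and the last letter of a row stands for the block of coordinates $4,\ldots,n$.

\begin{lem}\label{triangle}
Suppose that $T$ contains no column. Let $x\notin T$, and let $s\in F(x)$ be farthest, with $|\Delta(x,s)|=3$. Then, after a permutation of coordinates, $\Delta(x,s)=\{1,2,3\}$ and $F(x)$ contains vectors of the form
\begin{equation}\label{four}
\begin{array}{lllll}
s:   & a_1  & a_2  & a_3  & z,\\[2pt]
s^1: & a_1' & b_2  & a_3  & v,\\[2pt]
s^2: & a_1  & a_2' & b_3  & v,\\[2pt]
s^3: & b_1  & a_2  & a_3' & v.
\end{array}
\end{equation}
\end{lem}

\noindent
{\bf Proof}.
Take a frame $A$ containing $x$ and $s$. Number the coordinates so that the cycle given by Lemma \ref{far} is $1\to2\to3\to1$, and let $s^1,s^2,s^3\in F(x)$ be witnesses of these three arcs. As the opposite arcs are absent, their first three coordinates are as in (\ref{four}). It remains to show that $s^1_l=s^2_l=s^3_l$ for each $l>3$. By cyclic symmetry, it is enough to prove that $s^1_l\ne x_l$ implies $s^3_l=s^1_l$.

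If $s^1_l\ne x_l$, then $\Delta(x,s^1)\supseteq\{1,3,l\}$. So equality holds, and $s^1$ is farthest too. Replace $a_1$ by $a_1'$ in $A_1$. The resulting frame $A'$ contains $x$ and $s^1$, and $s$ witnesses the arc $1\to l$ of $D(A')$. By Lemma \ref{far}, this graph has the cycle $1\to l\to3\to1$. A witness $r$ of $l\to3$ therefore satisfies
$$
r_1=a_1',\qquad r_3\not\equiv a_3,\qquad r_l\equiv s^1_l.
$$
Now $r$ and $s^3$ are incongruent at $1$ and at $3$, and $r_h,s^3_h\in A_h$ for $h\notin\{1,3,l\}$. Being distinct elements of $T$, they must be separated at $l$. Thus $s^3_l\equiv s^1_l$. Both numbers lie in $A_l$, so they are equal.
\hfill$\square$

\medskip
The next lemma produces vectors $y$ for which $N(y)$ is small.

\begin{lem}\label{pin}
Suppose that $T$ contains no column. Let $t\in T$ and $j\in J\subseteq[n]$, where $|J|\le3$. Assume that for each $i\in J\setminus\{j\}$ there is $r^i\in T$ which agrees with $t$ outside $J$, is separated from $t$ only at $i$, and has $r^i_j\ne t_j$. Then there is $y\in(t+\zet e_j)\setminus T$ with $N(y)\cap J=\emptyset$.
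\end{lem}

\noindent
{\bf Proof}.
As there is no column, we can choose $y\in(t+\zet e_j)\setminus T$. Let $u\in F(y)$. We must show that $u$ agrees with $y$ on $J$. Take a frame $A$ containing $y$ such that
$$
u_h\in A_h\ \text{ for } h\notin J,\qquad r^i_h\in A_h\ \text{ for distinct } i,h\in J\setminus\{j\}.
$$
This is possible: since $|J|\le 3$, each $A_h$ has to contain at most one number besides $y_h$, and that number is equal or incongruent to $y_h$.

Let $w$ be the element of $T\cap A$. Both $w$ and $t$ belong to $L_j(A)$, so $w_j\equiv t_j\equiv y_j$. Now let $i\in J\setminus\{j\}$. We have $r^i_j\not\equiv t_j$, hence $r^i_j\not\equiv w_j$, and $r^i_h,w_h\in A_h$ for all $h\notin\{i,j\}$. So $w$ and $r^i$ are separated at $i$, which gives $w_i\equiv r^i_i\equiv t_i=y_i$.

Since $w,y\in A$, these congruences show that $w$ agrees with $y$ on $J$. Therefore $u$ is not separated from $w$ at any index in $J$. For $h\notin J$, we have $u_h,w_h\in A_h$. Thus $u$ and $w$ are compatible, and $u=w$.
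\hfill$\square$

\begin{twr}[\L ysakowska and Przes\l awski]\label{main}
If $n\le6$ and $T$ determines a cube tiling of $\er^n$, then $T$ contains a column.
\end{twr}

\noindent
{\bf Proof}.
We use induction on $n$. The case $n=1$ is Theorem \ref{frames}(ii). Let $2\le n\le6$, and suppose that $T$ contains no column.

\medskip
\noindent
\textit{Step 1. There is $x\notin T$ with $|N(x)|\le4$.}
\medskip

The cubes with $t_n\in(-1,0]$ cut out a cube tiling of $\er^{n-1}\times\{0\}$. By induction, it has a column, say in direction $e_i$. The corresponding elements of $T$ do not form a column, so two of them, $t$ and $r^i$, have different last coordinates. These two vectors agree outside $\{i,n\}$ and are separated only at $i$. Lemma \ref{pin}, with $J=\{i,n\}$ and $j=n$, yields $x\notin T$ with $|N(x)|\le n-2\le4$.

\medskip
\noindent
\textit{Step 2. There are $t\in T$, $j\in[n]$ and $y\in(t+\zet e_j)\setminus T$ such that $j\notin N(y)$ and $|N(y)|\le n-3$.}
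\medskip

Let $s\in F(x)$ be farthest. By Lemma \ref{far} and Step 1, the set $\Delta=\Delta(x,s)$ has three or four elements. If it has three, take the vectors (\ref{four}) and apply Lemma \ref{pin} with
\begin{equation}\label{apply}
J=\{1,2,3\},\qquad j=3,\qquad t=s^2,\qquad r^1=s^1,\qquad r^2=s^3.
\end{equation}

If it has four, then $\Delta=N(x)$. Let $A$ be a frame containing $x$ and $s$. All elements of $F(x)$ agree outside $\Delta$. Hence, by Lemma \ref{far}, every arc of $D(A)$ that starts in $\Delta$ also ends in $\Delta$, and no vertex of $\Delta$ is a sink. Let $p$ be the number of vertices of $\Delta$ of out-degree one. Two of them must be joined by an arc. Otherwise, counting the arcs inside $\Delta$ would give
$$
p+2(4-p)\le 6-\binom p2,
$$
that is, $p^2-3p+4\le0$, which is impossible. So we can number the coordinates in such a way that $1\to2$ is the only arc leaving $1$, and $2\to3$ is the only arc leaving $2$. The vector $s$ and witnesses of these two arcs then read
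$$
\begin{array}{lllll}
s:   & a_1  & a_2  & a_3  & v,\\[2pt]
s^1: & a_1' & b_2  & a_3  & v,\\[2pt]
s^2: & a_1  & a_2' & b_3  & v.
\end{array}
$$
Lemma \ref{pin} applies as in (\ref{apply}), this time with $r^2=s$.

\medskip
\noindent
\textit{Step 3. There is a frame whose graph has a sink.}
\medskip

Take $t$ and $y$ from Step 2. Lemma \ref{far} forces $n=6$ and $|N(y)|=3$. From now on, (\ref{four}) denotes the vectors obtained by applying Lemma \ref{triangle} to $y$. Thus $N(y)=\{1,2,3\}$, so that $v=z=(y_4,y_5,y_6)$, and $a_i\not\equiv y_i$ for $i\le3$. The coordinate in which $t$ differs from $y$ is not in $N(y)$, and we may assume that it is the fourth.

Apply Lemma \ref{pin} with the data (\ref{apply}) and with their two cyclic shifts. We obtain three vectors outside $T$,
$$
\begin{array}{lllll}
y^1: & a_1' & c_2  & a_3  & z,\\[2pt]
y^2: & a_1  & a_2' & c_3  & z,\\[2pt]
y^3: & c_1  & a_2  & a_3' & z,
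\end{array}
$$
where $c_i\equiv b_i\not\equiv a_i$ and $N(y^i)\subseteq\{4,5,6\}$. By Lemma \ref{far}, $N(y^i)=\{4,5,6\}$. Choose a frame $B$ containing $s$ such that $c_i\in B_i$ for $i=1,2,3$. The graph $D(B)$ has the following two properties.

\begin{itemize}
\item[(a)] There is an arc from $4$ into $\{1,2,3\}$.
\item[(b)] If there is an arc from $j\in\{4,5,6\}$ into $\{1,2,3\}$, then there are arcs from $j$ to both other vertices of $\{4,5,6\}$.
\end{itemize}

To prove (a), note that $t_4\equiv y_4=s_4$, so some $r\in L_4(B)$ has $r_4=t_4$. For $h=5,6$, both $r_h$ and $t_h=s_h$ lie in $B_h$. If (a) failed, we would have $r_i=a_i\not\equiv y_i=t_i$ for $i\le3$. Then $r$ and $t$ would be distinct compatible elements of $T$.

To prove (b), write $\{4,5,6\}=\{j,h,l\}$. Suppose that $r$ witnesses an arc $j\to i$ with $i\le3$, while the arc $j\to h$ is absent. Then
$$
r_j\equiv s_j=y^i_j,\qquad r_h=s_h=y^i_h.
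$$
Moreover, $r$ is not separated from $y^i$ at $1$, $2$ or $3$. Indeed, $r_i\not\equiv a_i\equiv y^i_i$, and $r_m,y^i_m\in B_m$ for $m\in\{1,2,3\}\setminus\{i\}$.

Now apply Lemma \ref{triangle} to $y^i$, with the coordinates $4,5,6$, in some order, playing the part of $1,2,3$. Of the four resulting elements of $F(y^i)$, consider the first one and the one with the letter $b$ in coordinate $l$. Both are incongruent to $y^i$, hence to $r$, at $j$ and at $h$. They are also incongruent to each other at $l$. So one of them, say $u$, is incongruent to $r$ at all of $j,h,l$. Since $N(y^i)=\{4,5,6\}$, the vector $u$ agrees with $y^i$ at $1,2,3$. Thus $u$ and $r$ are distinct compatible elements of $T$. This contradiction proves (b).

By (a) and (b), $D(B)$ has the arc $4\to5$, and likewise $4\to6$. So the arcs $5\to4$ and $6\to4$ are absent, and (b) shows that no arc leads from $5$ or $6$ into $\{1,2,3\}$. At most one of the arcs $5\to6$ and $6\to5$ is present. Hence $5$ or $6$ is a sink. By Lemma \ref{graph}, $T$ contains a column, contrary to our supposition.
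\hfill$\square$

\end{document}
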